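\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SO}{\mathit{SO}}
\newcommand{\SU}{\mathit{SU}}
\newcommand{\Spin}{\mathit{Spin}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ep}{\varepsilon}
\newcommand{\io}{\iota}
\newcommand{\br}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{The Homotopy Groups of $G_2$ and of $\SO(n)$, $7\le n\le10$,\\
in Degrees 29 and 30}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $2$-primary homotopy groups of $G_2$ and of $\SO(n)$,
$7\le n\le10$, in degrees $29$ and $30$. The groups in degree $29$ were left
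open by Yang, Hirato, Lee, Miyauchi, Mukai and Ohara, and degree $30$ lies
beyond their range. The main extension problems are solved in a three-cell
complex, by combining James--Hopf invariants with the Hurewicz map to $\tmf$.
\end{abstract}

\section{Historical Background and Scope}

Clutching identifies $\pi_k(\SO(n))$ with the set of oriented $n$-plane
bundles over $S^{k+1}$. For $k=29$ and $30$, Bott periodicity shows that all
these bundles are stably trivial, so their classification is a purely
unstable problem. From now on, \textbf{everything is localized at $2$}.

\subsection{The Earlier Calculations}

The table lists the work closest to ours.

\begin{center}\small
\begin{tabular}{@{}lp{57mm}p{67mm}@{}}
\toprule
Year & Authors & Results\\
\midrule
1967 & Mimura \cite{Mi67} & $G_2$, $\Spin(7)$, $\Spin(9)$ in degrees $\le23$,
 up to an extension in degree $23$\\
1978 & Oda \cite{Od78} & $\SU(3)$, $\SO(5)$, $\SO(6)$ in degrees $24$--$36$\\
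1991 & Davis, Mahowald \cite{DM} & $v_1$-periodic homotopy groups of $G_2$\\
2006 & Hirato, Kachi, Mukai \cite{HKM} & $\SO(n)$ in degrees $21$, $22$\\
2018 & Miyauchi, Mukai, Ohara \cite{MMOh} & the extension in $\pi_{23}(G_2)$\\
2026 & Yang, Hirato, Lee, Miyauchi, Mukai, Ohara \cite{Y} &
 $\SO(n)$ in degrees $23$--$28$, up to one extension;
 degree $29$ for $n\le6$ and $n\ge15$\\
\bottomrule
\end{tabular}
\end{center}

In degree $29$, the upward induction on $n$ in \cite{Y} stops at $G_2$.
The results of \cite[\S14.4]{Y} give $|\pi_{29}(G_2)|=2^7$, but not the group
structure. We find this structure, continue the induction to $n=10$, and then
do the same in degree $30$. The cases $n\ge11$ are not treated here.

\subsection{The Extension Problem}

The kernel of $\pi_{29}(G_2)\to\pi_{29}(S^6)$ has a single nonzero element $t$.
The difficulty is to decide whether two particular composites equal $0$ or $t$.
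Mimura's description of the $3$-connected cover of $G_2$ lets us desuspend
both composites to a complex with three cells. There we prove a vanishing
criterion, Proposition~\ref{criterion}. Detection in $\tmf$, which enters its
proof, is a familiar tool in stable homotopy theory; see \cite{BMQ}.
The remaining steps use Toda's composition methods, as in \cite{Y}.

\section{Main Theorem and Generators}

Put $\pi^n_k=\pi_k(S^n)$. As in \cite{Y}, a formula
$\spn\{a_1,\dots,a_m\}\cong A_1\oplus\dots\oplus A_m$ means that $a_i$
generates the summand $A_i$, and $[\alpha]$ is a lift of a sphere element
$\alpha$. The boundary of $\SO(n)\to\SO(n+1)\to S^n$ is $\Delta$.
An element keeps its name under the inclusions
$G_2\subset\SO(7)\subset\SO(8)\subset\cdots$.

Let $e$ generate $\pi_8(G_2)\cong\Z/2$, and put
\[
s=e\eta_8\bar\kappa_9,\qquad t=e\sigma_8\kappa_{15},\qquad
t'=e\nu_8\bar\sigma_{11},\qquad
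\chi=\bar\kappa_7\nu_{27}-\nu_7\bar\kappa_{10}.
\]
The elements $x_1,x_2,g,z,f,y,v$ are constructed in Sections~5--8.

\begin{thm}\label{main}
The following decompositions hold at the prime $2$.

\smallskip\noindent\textup{(1) Degree $29$.}
\begin{align*}
\pi_{29}(G_2)&=\spn\{x_2,\,x_1,\,s,\,t\}\cong\Z/8\oplus\Z/4\oplus(\Z/2)^2,\\
\pi_{29}(\SO(7))&=\pi_{29}(G_2)\oplus[\eta_6]\circ\pi^7_{29}
 \cong(\Z/8)^2\oplus\Z/4\oplus(\Z/2)^5,\\
\pi_{29}(\SO(8))&=\pi_{29}(\SO(7))\oplus[\io_7]\circ\pi^7_{29}
 \cong(\Z/8)^3\oplus\Z/4\oplus(\Z/2)^8,\\
\pi_{29}(\SO(9))&=\spn\{g,\,x_2,\,s,\,t,\,[\io_7]\ep_7\kappa_{15},\,
 [\io_7]\nu_7\bar\sigma_{10}\}\cong\Z/16\oplus\Z/8\oplus(\Z/2)^4,\\
\pi_{29}(\SO(10))&=\spn\{g,\,x_2,\,\Delta\bar\kappa_{10},\,
 [\io_7]\nu_7\bar\sigma_{10}\}\cong\Z/16\oplus(\Z/8)^2\oplus\Z/2.
\end{align*}
\textup{(2) Degree $30$.}
\begin{align*}
\pi_{30}(G_2)&=\spn\{z,\,f,\,x_1\eta_{29},\,x_2\eta_{29},\,y,\,t'\}
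 \cong\Z/8\oplus(\Z/2)^5,\\
\pi_{30}(\SO(7))&=\pi_{30}(G_2)\oplus[\eta_6]\circ\pi^7_{30}
 \cong(\Z/8)^3\oplus(\Z/2)^9,\\
\pi_{30}(\SO(8))&=\pi_{30}(\SO(7))\oplus[\io_7]\circ\pi^7_{30}
 \cong(\Z/8)^5\oplus(\Z/2)^{13},\\
\pi_{30}(\SO(9))&=\spn\{v,\,[\io_7]\bar\rho',\,[\io_7]\nu_7\bar\kappa_{10},\,
 t',\,f,\,x_2\eta_{29},\,y,\,[\io_7]\phi_7,\,[\io_7]\chi\}\\*
 &\cong\Z/32\oplus(\Z/8)^2\oplus(\Z/2)^6,\\
\pi_{30}(\SO(10))&=\spn\{v,\,[\io_7]\bar\rho',\,[\io_7]\nu_7\bar\kappa_{10},\,
 [\sigma_9^2]\sigma_{23}\}\oplus E\\*
 &\cong\Z/32\oplus\Z/8\oplus(\Z/4)^2\oplus(\Z/2)^4.
\end{align*}
Here $E\cong(\Z/2)^4$ is generated by four of the five elements
$f$, $x_2\eta_{29}$, $y$, $[\io_7]\phi_7$, $[\io_7]\chi$.
\end{thm}

\section{Notation and Reference Results}

\subsection{Relations in the Homotopy Groups of Spheres}

The maps of the EHP sequence are $\Sigma$, $H$, $P$, and $\pi^S_k$ is the
stable $k$-stem. Groups and generators for spheres come from
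\cite{T,MT63,Mi65,MMO,Od79}, and relations through the $19$-stem from
\cite{T,Og}. They are tabulated in \cite[\S4.2, Appendices A and B]{Y}, and we
use them without individual citation. In particular,
\begin{equation}\label{S7}
\begin{aligned}
\pi^7_{29}&=\spn\{\sigma'\rho_{14},\,\bar\nu_7\kappa_{15},\,\ep_7\kappa_{15},\,
 \nu_7\bar\sigma_{10}\}\cong\Z/8\oplus(\Z/2)^3,\\
\pi^7_{30}&=\spn\{\bar\rho',\,\nu_7\bar\kappa_{10},\,\phi_7,\,\chi,\,
 \sigma'\sigma_{14}\mu_{21},\,\sigma'\omega_{14}\}\cong(\Z/8)^2\oplus(\Z/2)^4.
\end{aligned}
\end{equation}
From \cite[I, Propositions 3.1 and 3.5(9); II, Proposition 2.3(4)]{Od79}
we take
\begin{gather}
\sigma'\eta_{14}\kappa_{15}=(\bar\nu_7+\ep_7)\kappa_{15},\quad
\ep_5\kappa_{13}=\eta_5^2\bar\kappa_7,\quad
\ep_5\rho_{13}=\bar\nu_6\rho_{14}=\sigma'\sigma_{14}^2=0,\label{oda1}\\
\eta_6\chi=\nu_6\sigma_9\kappa_{16},\quad
\eta_6\phi_7\equiv\delta_6\bmod\bar\mu_6\sigma_{23},\quad
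2\io_5\circ\phi''\equiv2\phi''\bmod\nu_5\ep_8\kappa_{16}.\label{oda2}
\end{gather}
Since $\eta_7\sigma_8=\sigma'\eta_{14}+\bar\nu_7+\ep_7$ and
$\eta_9\bar\ep_{10}=0$, the first relation gives
\begin{equation}\label{oda3}
\eta_7\sigma_8\kappa_{15}=0,\qquad(\bar\nu_7+\ep_7)\kappa_{15}\eta_{29}=0.
\end{equation}
The following stable brackets hold up to odd multiples \cite{T}:
\begin{equation}\label{stable}
\begin{gathered}
\br{8\io,2\sigma,8\io}=0,\quad\zeta\in\br{\nu,8\io,2\sigma},\quad
\zeta\in\br{2\io,\eta^2,\ep},\quad\rho\in\br{\sigma,2\sigma,8\io},\\
4\rho\in\br{2\sigma,8\io,2\sigma},\quad\nu^*\in\br{\nu,2\sigma,\sigma},\quad
\bar\sigma\in\br{\nu,\eta\sigma,\sigma},\quad
\bar\zeta\in\br{\zeta,8\io,2\sigma}.
\end{gathered}
\end{equation}

By \cite{Ba}, $\pi_7\tmf=\pi_{19}\tmf=0$ and $\pi_{15}\tmf\cong\Z/2$.
Moreover $\bar\kappa$ has order $8$ in $\pi_{20}\tmf$, and $\eta\bar\kappa$
generates $\pi_{21}\tmf\cong\Z/2$. Thus $\sigma$ maps to zero in $\tmf$.
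So does $\rho$, since its image lies in
$\br{0,2\sigma,8\io}=8\pi_{15}\tmf$.

\subsection{Fibrations of Lie Groups}

Write $G=G_2$ and $V=G/S^3=\SO(7)/\SO(5)$. The projections of $G$ and
$\Spin(7)$ to $S^6$ are both called $p$. We use the fibrations
\[
\SU(3)\to G\xrightarrow{p}S^6,\qquad S^5\xrightarrow{i_V}V\to S^6,\qquad
\Spin(7)\xrightarrow{i}\Spin(9)\to S^{15},
\]
with boundaries $\Delta_G$, $\partial$ and $\Delta_S$, respectively.
The map $\partial$ is $\Delta_G$ followed by the projection $\SU(3)\to S^5$,
and $\partial\Sigma\alpha=2\io_5\circ\alpha$. Put
\[
h=H\circ p_*\colon\pi_k(G)\to\pi^{11}_k,\qquad\Theta=\Sigma^\infty\circ h.
\]
We assume the following results.

\begin{description}
\item[(R1)] \cite{Mi67}. The groups $\pi_k(G)$ vanish for $k=4,5,6,7,10,21$.
Also $\pi_{14}(G)\cong\Z/8\oplus\Z/2$ and $\pi_{15}(G)\cong\Z/2$.
We have $p_*e=\eta_6^2$ and $\partial P(\io_{13})=\nu_5\eta_8^2$, and some
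$w\in\pi_{11}(G)$ satisfies $p_*w=2P(\io_{13})$. The element $\ep_3$ dies in
$G$, and $\nu_5^2$ lifts to $\SU(3)$. The $3$-connected cover of $G$ has mod $2$
cohomology $\mathbb F_2[y_8]\otimes\Lambda(Sq^1y_8,Sq^2Sq^1y_8)$.
By \cite{MMOh}, $P(\Sigma\theta)+\nu_6\kappa_9$ has a lift of order $4$ in
$\pi_{23}(G)$.

\item[(R2)] \cite{Mi67}, \cite[\S\S5.4, 7.5, 13.4]{Y}. A generator $j$ of
$\pi_7(\Spin(7))$, which is an odd multiple of $[\eta_6]$, gives an equivalence
$G\times S^7\simeq\Spin(7)$. Let $r\colon\Spin(7)\to G$ be the resulting
retraction. In $\pi_8(\SO(7))$ we have $e=[\nu_5]+j\eta_7$.
For a suitable choice of $j$,
\[
a:=\Delta_S\io_{15}=u+j\sigma',
\]
where $u\in\pi_{14}(G)$ has order $8$ and $p_*u$ is an odd multiple of
$\bar\nu_6+\ep_6$. The map $i$ is the standard inclusion on $G$.

\item[(R3)] \cite{Od78}, \cite[\S\S13.3, 14.4]{Y}. Write
$\pi^6_{29}=A\oplus\Z/8\oplus\Z/4$, where
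$A=\spn\{\nu_6\bar\kappa_9,\bar\rho'',\phi_6\}$ has order $64$ and contains
$\Sigma\pi^5_{28}$, and $P(\lambda)$ generates the summand $\Z/8$.
Then $\Delta_G$ maps $A$ onto $\pi_{28}(\SU(3))$, which has order $32$.
Furthermore
\[
\pi_{29}(\SU(3))=\spn\{[\nu_5\sigma_8\kappa_{15}],\,\bar\mu'\sigma_{22}\}
\cong\Z/4\oplus\Z/2,
\]
the second generator coming from $S^3$, and $\Delta_G\pi^6_{30}$ is the
subgroup of elements of order at most $2$.

\item[(R4)] \cite[(4.1)]{HKM}, \cite[\S\S5.1, 8.4, 9.5, 13.4]{Y}. We have
\[
\Delta\io_9=e+[\io_7]\eta_7,\quad\Delta\sigma_9=[\io_7](\bar\nu_7+\ep_7),\quad
\Delta(\nu_{10}^2)=[\io_7](\ep_7+\sigma'\eta_{14}).
\]
The element $\Delta\bar\kappa_9$ has order $2$, and $\Delta(\sigma_{10}^2)$ is
an odd multiple of $2[\sigma_9^2]$ for a lift $[\sigma_9^2]$.

\item[(R5)] \cite[Theorem 2.1]{MT64}. Let $F\to X\to B$ be a fibration with
boundary $d$, and let $\delta\in\{d\alpha,\beta,\gamma\}$. Then
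$\alpha\circ\Sigma\beta$ has a lift $\ell$ to $X$ such that
$\ell\circ\Sigma\gamma$ is the image of $\pm\delta$.
\end{description}

Observe that $u\sigma_{14}=0$ and that $h(u)$ is an odd multiple of $\nu_{11}$.
Since $i$ induces an isomorphism on $\pi_7$, the element $i_*j$ is an odd
multiple of $[\io_7]$.

\section{Preliminary Calculations in a Three-Cell Complex}

Let $M^n=S^{n-1}\cup_2e^n$, and let $\tilde\eta$ generate
$\pi_9(M^8)\cong\Z/4$. Put
\[
L=M^8\cup_{\tilde\eta}e^{10},
\]
with pinch map $q\colon L\to S^{10}$. The spectrum
$K=\Sigma^{-7}\Sigma^\infty L$ has cells in dimensions $0,1,3$, and its
$1$-skeleton $M$ is the Moore spectrum.

By (R1), $\Sigma L$ is the $15$-skeleton of the $3$-connected cover of $G$.
Hence there is a map $k\colon\Sigma L\to G$ inducing isomorphisms on $\pi_m$
for $4\le m\le14$. In particular $\pi_6(K)\cong\Z/8\oplus\Z/2$.
As $\pi_6(M)\cong\Z/2$, the map $q_*\colon\pi_6(K)\to\pi^S_3$ is onto, and it
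sends every element of order $8$ to a generator. Fix
$\tilde\nu\in\pi_6(K)$ with $q_*\tilde\nu=\nu$.

\subsection{The Bottom Cell of $K\wedge K$}

Recall that $\pi^S_{12}=\pi^S_{13}=0$ and
$\pi^S_{14}=\spn\{\kappa,\sigma^2\}\cong(\Z/2)^2$.

\begin{lem}\label{smash}
The bottom cell induces a monomorphism $\pi^S_{14}\to\pi_{14}(K\wedge K)$.
\end{lem}

\begin{proof}
There is an exact sequence $0\to\pi^S_{14}\to\pi_{14}(K)\to\pi^S_{11}$.
An element $\tilde\zeta\in\br{\tilde\nu,8\io,2\sigma}$ projects to a generator
of $\pi^S_{11}\cong\Z/8$, and
$8\tilde\zeta\in\tilde\nu\circ\br{8\io,2\sigma,8\io}=0$. Thus $\pi^S_{14}$ is a
direct summand of $\pi_{14}(K)$, and it injects into
$\pi_{14}(K)/2\subset\pi_{14}(K\wedge M)$.

In view of the cofibration $K\wedge M\to K\wedge K\to\Sigma^3K$, it remains to
show that $\pi_{15}(K\wedge K)\to\pi_{12}(K)$ is onto. Consider
\[
\pi^S_{10}\xrightarrow{\tilde\eta_*}\pi_{12}(M)\to\pi_{12}(K)\to
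\pi^S_9\xrightarrow{\tilde\eta_*}\pi_{11}(M).
\]
The group $\pi_{12}(M)\cong\Z/2$ is detected on the top cell by
$4\zeta=\eta^2\mu$, so the first map is onto. On
$\pi^S_9=\spn\{\nu^3,\mu,\eta\ep\}$, the element $\tilde\eta\mu$ projects to
$\eta\mu\ne0$. The element $\tilde\eta\eta\ep$ is $\zeta$ on the bottom cell,
because $\br{2\io,\eta,\eta\ep}\subset\br{2\io,\eta^2,\ep}=\zeta+2\pi^S_{11}$.
These two images are independent. Therefore $\pi_{12}(K)\cong\Z/2$ is generated
by $\tilde\nu\nu^2$, which is the image of $(\tilde\nu\nu)\wedge\tilde\nu$.
\end{proof}

\subsection{A Vanishing Criterion}

For a connected space $X$ and $m=1,2$, put
$D^{(m)}X=S^{m-1}_+\wedge_{\Z/2}(X\wedge X)$, so that $D^{(1)}X=X\wedge X$.
The stable splitting of $\Omega^m\Sigma^mX$ provides James--Hopf homomorphisms
\[
H^{(m)}\colon\pi_{28+m}(\Sigma^mX)\to\pi^S_{28}(D^{(m)}X);
\]
see \cite{Sn,CMT}. They are natural in $X$ and vanish on $\Sigma^m\pi_{28}(X)$.
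The map $H^{(1)}$ is the stabilized Hopf invariant, and $H^{(2)}\Sigma$ is
$H^{(1)}$ followed by the inclusion $D^{(1)}X\to D^{(2)}X$.

We also need a standard fact about a cofibration
$X\xrightarrow{\varphi}Y\xrightarrow{\psi}C\xrightarrow{q}\Sigma X$:
\begin{equation}\label{factor}
\text{if $\alpha\in\pi_*(C)$ and $q\alpha=0$, then $\Sigma\alpha$ factors
through $\Sigma Y$.}
\end{equation}
Indeed, $\{\Sigma\psi,\Sigma\varphi,q\}$ contains the identity of $\Sigma C$,
so $\pm\Sigma\alpha\in\Sigma\psi\circ\{\Sigma\varphi,q,\alpha\}$.

\begin{prop}\label{criterion}
Let $\alpha\in\pi_{28}(L)$. If $q\alpha=0$ and $\alpha$ maps to zero in
$\tmf_{28}(L)$, then $\Sigma^2\alpha=0$. Consequently $k\circ\Sigma\alpha=0$.
\end{prop}

\begin{proof}
By \eqref{factor}, $\Sigma\alpha$ is the image of some
$\beta\in\pi_{29}(M^9)$. We show that $\Sigma\beta=0$.

The element $H^{(1)}\beta\in\pi_{14}(M\wedge M)$ comes from the bottom cell,
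since $\pi^S_{12}=\pi^S_{13}=0$. Its image in $\pi_{14}(K\wedge K)$ is
$H^{(1)}\Sigma\alpha=0$. Lemma~\ref{smash} gives $H^{(1)}\beta=0$, and hence
$H^{(2)}\Sigma\beta=0$.

The map $\tmf_{29}(M^9)\to\tmf_{29}(\Sigma L)$ is injective because
$\pi_{19}\tmf=0$. So $\beta$ maps to zero in $\tmf_{29}(M^9)$.
The group $\pi^9_{29}=\spn\{\bar\kappa_9\}\cong\Z/8$ injects into
$\pi_{20}\tmf$, so $\beta$ projects to zero in $\pi^9_{29}$.
By \eqref{factor} again, $\Sigma\beta$ is the image under $S^9\to M^{10}$ of
an element
\[
\gamma=c_1\eta_9\bar\kappa_{10}+c_2\sigma_9\kappa_{16}+c_3\sigma_9^3
\in\pi^9_{30}\cong(\Z/2)^3.
\]
Now $\eta_9\bar\kappa_{10}$ is a double suspension and $H(\sigma_8)=\io_{15}$.
Therefore $H^{(2)}\Sigma\beta$ is $c_2\kappa+c_3\sigma^2$ on the bottom cell
$S^{14}$ of $D^{(2)}M^8$. This cell is nonzero in mod $2$ homology, and the
other cells have dimensions $15$, $16$ and $17$. Since
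$2\pi^S_{14}=\pi^S_{13}=\pi^S_{12}=0$, the bottom cell induces a monomorphism
$\pi^S_{14}\to\pi^S_{28}(D^{(2)}M^8)$. Thus $c_2=c_3=0$.

Finally, $\eta\bar\kappa$ is not divisible by $2$ in $\pi_{21}\tmf$, so it is
nonzero in $\tmf_{30}(M^{10})$. Thus $c_1=0$, and $\Sigma^2\alpha=0$.
The last assertion follows because $G\simeq\Omega BG$.
\end{proof}

\section{The Degree 29 Calculation for $G_2$}

\subsection{The Exact Sequence}

\begin{lem}\label{seq29}
The kernel of $h\colon\pi_{29}(G)\to\pi^{11}_{29}$ is
$\spn\{s,t\}\cong(\Z/2)^2$. The quotient $Q=\pi_{29}(G)/\spn\{s,t\}$ is mapped
isomorphically by $p_*$ onto $\pi^6_{29}/A\cong\Z/8\oplus\Z/4$.
\end{lem}

\begin{proof}
By (R3), $\ker p_*$ has order $2$ and $\partial\pi^6_{30}=0$.
By (R2) and \eqref{oda3}, we have $t=[\nu_5]\sigma_8\kappa_{15}$ in $\SO(7)$.
So $p_*t=0$, and the image $i_V\nu_5\sigma_8\kappa_{15}$ of $t$ in $V$ is
nonzero. Thus $t$ generates $\ker p_*$.

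Also by (R3), $\operatorname{Im}p_*=\ker\Delta_G$ maps onto $\pi^6_{29}/A$ and
meets $A$ in a group of order $2$. That group is generated by
$p_*s=\eta_6^3\bar\kappa_9=4\nu_6\bar\kappa_9$. Since $2s=0$ and
$p_*s\in\ker H=\Sigma\pi^5_{28}\subset A$, the lemma follows.
\end{proof}

\subsection{Two Vanishing Composites}

\begin{lem}\label{vanish}
In $\pi_{29}(G)$ we have $u\rho_{14}=0$ and $w\circ\Sigma\lambda''=0$.
\end{lem}

\begin{proof}
By the Freudenthal theorem, $w=k\circ\Sigma w'$ and $u=k\circ\Sigma u'$ with
$w'\in\pi_{10}(L)$ and $u'\in\pi_{13}(L)$. The kernel of $\Sigma$ on
$\pi_{13}(L)$ is generated by the image of $[\io_7,\io_7]=0$, so $8u'=0$.
The element $qu'$ is an odd multiple of $\nu_{10}$. The element $qw'$ is
divisible by $4$, because $\tilde\eta$ has order $4$.

We first weaken the hypothesis $q\alpha=0$ of Proposition~\ref{criterion}.
The kernel of $\Sigma$ on $\pi^{10}_{28}$ is
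$P\pi^{21}_{30}=\{0,2\sigma_{10}\zeta_{17}\}$. Choose
\[
\alpha_0\in\{u'\sigma_{13},8\io_{20},2\sigma_{20}\}\subset\pi_{28}(L).
\]
Since $\nu_{10}\sigma_{13}=2\sigma_{10}\nu_{17}$, we have
\[
q\alpha_0\in\{2\sigma_{10}\nu_{17},8\io_{20},2\sigma_{20}\}\supset
\sigma_{10}\circ2\io_{17}\circ\{\nu_{17},8\io_{20},2\sigma_{20}\}
\ni2\sigma_{10}\zeta_{17}.
\]
The indeterminacy is generated by
$2\zeta_{10}\sigma_{21}=4\sigma_{10}\zeta_{17}=0$, so
$q\alpha_0=2\sigma_{10}\zeta_{17}$. The image of $\alpha_0$ in $\tmf_{28}(L)$
lies in $\br{0,8\io,2\sigma}=\tmf_{21}(L)\cdot2\sigma=0$.
Since $u\sigma_{14}=0$, we also have
$k\circ\Sigma\alpha_0\in\pi_{22}(G)\circ2\sigma_{22}$.
This group is zero: the relation $\zeta_{11}\sigma_{22}=0$ shows that
$\pi_{22}(G)\circ\sigma_{22}\subset\ker h$, and $2\ker h=0$ by
Lemma~\ref{seq29}.

Now let $\alpha\in\pi_{28}(L)$ satisfy $\Sigma(q\alpha)=0$ and have zero image
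in $\tmf_{28}(L)$. Proposition~\ref{criterion} applies to $\alpha$ or to
$\alpha-\alpha_0$, and in either case $k\circ\Sigma\alpha=0$.

For $\alpha=u'\rho_{13}$ the two conditions hold because
$\nu_{11}\rho_{14}=0$ and $\rho$ maps to zero in $\tmf$.
For $\alpha=w'\lambda''$ they hold because $4\Sigma\lambda''=8\lambda'=0$ and
$\Sigma^\infty\lambda''=8\nu^*=0$.
\end{proof}

\subsection{The Chosen Generators and the Decomposition}

\begin{lem}\label{theta}
The homomorphism $\Theta\colon\pi_{29}(G)\to\pi^S_{18}$ vanishes on
$4\pi_{29}(G)$ and on $u\circ\pi^{14}_{29}$. It takes the constant value
$4\nu^*\ne0$ on $\{u,\sigma_{14}^2,8\io_{28}\}$.
\end{lem}

\begin{proof}
The first statement follows from
$\Sigma^\infty\pi^{11}_{29}=\spn\{2\nu^*,\eta\bar\mu\}$ and
$\nu\circ\pi^S_{15}=0$.

An element of the bracket is a composite
$S^{29}\xrightarrow{\gamma}\Sigma C\to G$, where
$C=S^{13}\cup_{\sigma_{13}^2}e^{28}$, the map $\gamma$ is a coextension of
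$8\io_{28}$, and the second map extends $u$. Let $F\colon\Sigma C\to S^6$ be
the second map followed by $p$. The composition formula for Hopf invariants
\cite{BS} gives, stably,
\[
H(F\circ\gamma)=H(F)\circ\gamma+(F\wedge F)\circ H(\gamma).
\]
For dimensional reasons $H(\gamma)$ factors through the bottom cell of
$\Sigma C\wedge C$. On that cell $F\wedge F$ is $(\eta\sigma)^2=0$.
So the value of $\Theta$ is an odd multiple of an element of
$\br{\nu,\sigma^2,8\io}$. We have
\[
\br{\nu,\sigma^2,8\io}\supset\br{\nu,\sigma,8\sigma}\subset
\br{\nu,2\sigma,4\sigma}\supset\br{\nu,2\sigma,\sigma}\circ4\io\ni4\nu^*.
\]
All indeterminacies vanish, because
$\nu\circ\pi^S_{15}=\pi^S_{11}\circ\sigma=8\pi^S_{18}=0$.
\end{proof}

For a Lie group $\Gamma$ we identify $\pi_m(\Gamma)$ with $\pi_{m+1}(B\Gamma)$,
and write $\hat\alpha$ for the adjoint of $\alpha$. If
$\alpha\in\pi_{14}(\Gamma)$ and $\alpha\sigma_{14}^2=0$, then
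\begin{equation}\label{adjoint}
\{\hat\alpha,\sigma_{15}^2,8\io_{29}\}=\pm\{\alpha,\sigma_{14}^2,8\io_{28}\}.
\end{equation}
Indeed, the left side contains the right, and the indeterminacies agree because
$\pi^{15}_{30}=\Sigma\pi^{14}_{29}$. The advantage of $B\Gamma$ is that
$4\sigma_{15}^2=0$, whereas $4\sigma_{14}^2=P(\eta_{29})\ne0$.

\begin{prop}\label{G29}
There is a decomposition
\[
\pi_{29}(G)=\spn\{x_2,x_1,s,t\}\cong\Z/8\oplus\Z/4\oplus(\Z/2)^2
\]
such that $\Theta(2x)=4\nu^*$ exactly when the $x_1$-coefficient of $x$ is odd.
\end{prop}

\begin{proof}
Choose $x_1\in\{\hat u,\sigma_{15},4\sigma_{22}\}\subset\pi_{30}(BG)$. Then
\[
\pm4x_1\in\hat u\circ\{\sigma_{15},4\sigma_{22},4\io_{29}\}.
\]
Stabilization is an isomorphism on $\pi^{15}_{30}$. The bracket
$\br{\sigma,4\sigma,4\io}$ contains $\br{\sigma,2\sigma,8\io}$ and has
indeterminacy $\spn\{4\rho\}$, so it consists of multiples of $\rho$.
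Thus $4x_1$ is a multiple of $u\rho_{14}$, and $4x_1=0$ by Lemma~\ref{vanish}.
Moreover $2x_1\in\{\hat u,\sigma_{15},8\sigma_{22}\}\subset
\{\hat u,\sigma_{15}^2,8\io_{29}\}$. Hence $\Theta(2x_1)=4\nu^*$ by
\eqref{adjoint} and Lemma~\ref{theta}.

Next choose $x_2$ with $p_*x_2\equiv P(\lambda)\bmod A$. Since
$\Sigma^2\lambda'=2\lambda$, we have
$p_*(w\lambda')=P(2\Sigma^2\lambda')=4P(\lambda)$.
So $4x_2\equiv w\lambda'\bmod s,t$, and Lemma~\ref{vanish} gives
\[
8x_2=w\circ2\lambda'=w\circ\Sigma\lambda''=0.
\]

The map $\Theta$ factors through $Q$. In $Q$ the elements $x_1$ and $x_2$ have
orders $4$ and $8$, and $2x_1\ne4x_2$ because $\Theta(4x_2)=0$. They therefore
form a basis of $Q$, and $\pi_{29}(G)\to Q$ splits. Replacing $x_2$ by
$x_2+x_1$ if necessary, we arrange that $\Theta(2x_2)=0$.
\end{proof}

\section{The Homotopy Groups $\pi_{29}(\SO(n))$}

\subsection{The Cases $n=7,8$}

These follow from Proposition~\ref{G29}, from \eqref{S7}, and from the
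splittings $\Spin(7)\simeq G\times S^7$ and $\SO(8)\cong\SO(7)\times S^7$.

\subsection{The Case $n=9$}

\begin{prop}\label{R929}
The element $\sigma_{15}^2$ has a lift $g$ to $\Spin(9)$, and
\[
\pi_{29}(\SO(9))=\spn\{g,x_2,s,t,[\io_7]\ep_7\kappa_{15},
[\io_7]\nu_7\bar\sigma_{10}\}\cong\Z/16\oplus\Z/8\oplus(\Z/2)^4.
\]
\end{prop}

\begin{proof}
We have $\pi^{15}_{30}=\spn\{\rho_{15},\bar\ep_{15}\}\cong\Z/32\oplus\Z/2$.
Lemma~\ref{vanish} and \eqref{oda1} give
\begin{equation}\label{DS30}
\Delta_S\rho_{15}=j\sigma'\rho_{14},\qquad
\Delta_S\bar\ep_{15}=u\bar\ep_{14}+j(\bar\nu_7+\ep_7)\kappa_{15}.
\end{equation}
Here $u\bar\ep_{14}\in\ker h=\spn\{s,t\}$, because $\nu_{11}\bar\ep_{14}=0$.
By \eqref{S7}, the image of $i_*$ is
\[
C_{29}=\spn\{x_2,x_1\}\oplus T,\qquad
T=\spn\{s,t,[\io_7]\ep_7\kappa_{15},[\io_7]\nu_7\bar\sigma_{10}\}\cong(\Z/2)^4,
\]
with $x_2,x_1$ still of orders $8,4$. Moreover $i_*j_*\pi^7_{29}\subset T$.

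Next, $\pi^{15}_{29}=\spn\{\sigma_{15}^2,\kappa_{15}\}\cong\Z/4\oplus\Z/2$.
We have $\Delta_S\sigma_{15}=j\sigma'\sigma_{14}$, so
$\Delta_S(\sigma_{15}^2)=0$. The $S^7$-component of $\Delta_S\kappa_{15}$ is
$\sigma'\kappa_{14}\ne0$. Hence $\pi_{29}(\Spin(9))/C_{29}\cong\Z/4$ is
generated by a lift $g$ of $\sigma_{15}^2$. As $8C_{29}=0$, the element $8g$
does not depend on the lift.

Apply (R5) to an element of
\[
j\circ\{\sigma'\sigma_{14},\sigma_{21},16\io_{28}\}\subset
\{\Delta_S\sigma_{15},\sigma_{21},16\io_{28}\}.
\]
It gives $16g\in T$. Also $16g\in4C_{29}=\spn\{4x_2\}$, so $16g=0$.

Now apply (R5) to $\delta\in\{a,\sigma_{14}^2,8\io_{28}\}$. It gives
$8g=\pm i_*\delta$, where $r_*\delta\in\{u,\sigma_{14}^2,8\io_{28}\}$.
By Lemma~\ref{theta}, $\Theta r_*$ descends to $C_{29}$ and takes the value
$4\nu^*$ on $8g$. So $4g\in C_{29}$ has odd $x_1$-coefficient.
As $4g$ has order $4$, it may replace $x_1$ in the basis of $C_{29}$, and the
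decomposition follows.
\end{proof}

\subsection{The Case $n=10$}

\begin{prop}\label{R1029}
$\pi_{29}(\SO(10))=\spn\{g,x_2,\Delta\bar\kappa_{10},
[\io_7]\nu_7\bar\sigma_{10}\}\cong\Z/16\oplus(\Z/8)^2\oplus\Z/2$.
\end{prop}

\begin{proof}
By (R4), \eqref{oda1}, \eqref{oda3} and $(\bar\nu_7+\ep_7)\sigma_{15}=0$, the
generators of $\pi^9_{30}$ have boundaries
\begin{equation}\label{D930}
\Delta(\eta_9\bar\kappa_{10})=s+[\io_7]\ep_7\kappa_{15},\qquad
\Delta(\sigma_9\kappa_{16})=t,\qquad\Delta(\sigma_9^3)=0.
\end{equation}
The image of $\pi_{29}(\SO(9))$ is therefore
\[
\spn\{g,x_2,[\io_7]\ep_7\kappa_{15},[\io_7]\nu_7\bar\sigma_{10}\}
\cong\Z/16\oplus\Z/8\oplus(\Z/2)^2.
\]
The kernel of $\Delta$ on $\pi^9_{29}$ is $\spn\{2\bar\kappa_9\}\cong\Z/4$, and
$\Delta\bar\kappa_{10}$ is a lift of $2\bar\kappa_9$. Since
$4\bar\kappa_{10}=\nu_{10}^2\kappa_{16}$ \cite[Lemma 15.4]{MT63}, we find
\[
4\Delta\bar\kappa_{10}=[\io_7](\ep_7+\sigma'\eta_{14})\kappa_{15}
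=[\io_7]\bar\nu_7\kappa_{15}=[\io_7]\ep_7\kappa_{15}.
\]
The last equality holds because $\Delta\sigma_9$ dies in $\SO(10)$.
This solves the extension.
\end{proof}

\section{The Degree 30 Calculation for $G_2$}

\subsection{Comparison with the Stiefel Manifold}

\begin{lem}\label{injV}
The map $\pi_{30}(G)\to\pi_{30}(V)$ is injective.
\end{lem}

\begin{proof}
We must show that $\pi^3_{30}\cong(\Z/2)^3\oplus\Z/4$ dies in $G$.
The summands $\Z/2$ are generated by $\nu'\delta_6$, $\nu'\bar\mu_6\sigma_{23}$
and $\ep_3\bar\sigma_{11}$, and these die by (R1).
Let $m\in\{\eta_3,2\io_4,\mu_{3,4}\}$. Stably
$2m=\eta^2\circ\Sigma^\infty\mu_{3,4}$, which is nonzero \cite{Ad}.
So $m$ has order $4$ and completes a generating set.
Its image in $G$ lies in $\pi_5(G)\circ\mu_{3,5}=0$, since $\pi_4(G)=0$.
\end{proof}

The next lemma uses
\[
\pi^5_{30}=\spn\{\phi'',\,\nu_5\ep_8\kappa_{16},\,\nu_5^2\bar\sigma_{11},\,
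\mu_{3,5},\,\eta_5\bar\mu_6\sigma_{23}\}\cong\Z/8\oplus(\Z/2)^4.
\]

\begin{lem}\label{seq30}
\textup{(1)} $\partial\pi^6_{31}=\spn\{2\phi'',\nu_5\ep_8\kappa_{16}\}$.

\noindent\textup{(2)} The kernel of $p_*\colon\pi_{30}(G)\to\pi^6_{30}$ is
$\spn\{t'\}\cong\Z/2$, and $|\pi_{30}(G)|=2^8$.

\noindent\textup{(3)} The kernel of $h\colon\pi_{30}(G)\to\pi^{11}_{30}$ is
annihilated by $2$.
\end{lem}

\begin{proof}
(1) The subgroup $\Sigma\pi^5_{30}$ has index at most $16$ in $\pi^6_{31}$.
Let $b\in\pi_{23}(G)$ be the lift of $P(\Sigma\theta)+\nu_6\kappa_9$ in (R1),
so that $h(b)=\theta'$. Choose $b'\in\{b,4\io_{23},4\sigma_{23}\}_1$.
The elements $HP(\bar\kappa_{13})=\pm2\bar\kappa_{11}$ and
$h(b\ep_{23})=\theta'\ep_{23}$ generate a subgroup of order $8$ in
$\pi^{11}_{31}$, on which $H$ vanishes. On the other hand,
\[
H(h(b'))\in\{\eta_{21}^2,4\io_{23},4\sigma_{23}\}_1=\eta_{21}\mu_{22}\ne0.
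\]
Therefore
$\pi^6_{31}=\Sigma\pi^5_{30}+\spn\{P(\bar\kappa_{13})\}+p_*\pi_{31}(G)$.

The map $\partial$ vanishes on the last term, and
$\partial P(\bar\kappa_{13})=\nu_5\eta_8^2\bar\kappa_{10}
=\nu_5\ep_8\kappa_{16}$. The value $\partial\Sigma\phi''$ is given by
\eqref{oda2}. The other four generators of $\pi^5_{30}$ are suspensions and
have order $2$, so $\partial\Sigma$ kills them.

(2) By (R3), the image of $\pi^3_{29}$ in $\pi_{29}(\SU(3))$ has order $4$.
Since $|\pi^3_{29}|=2^5$ and $|\pi^5_{30}|=2^7$, the image of
$\pi_{30}(\SU(3))$ in $\pi^5_{30}$ has order $16$. It contains
$\partial\pi^6_{31}$ and $\nu_5^2\bar\sigma_{11}$, so by (1) it is generated by
them. By Lemma~\ref{injV}, $\ker p_*$ has order $2$, and its generator maps to
$i_V\nu_5^2\bar\sigma_{11}$ in $V$. In $\SO(7)$ we have
$t'=[\nu_5]\nu_8\bar\sigma_{11}$, so $t'$ is this generator.
Finally $|\pi^6_{30}|=2^9$ and $|\Delta_G\pi^6_{30}|=4$, so
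$|\operatorname{Im}p_*|=2^7$.

(3) Let $h(x)=0$. Then $p_*x$ lies in $\Sigma\pi^5_{29}$, which is generated by
$\delta_6$, $\nu_6\sigma_9\kappa_{16}$ and $\bar\mu_6\sigma_{23}$.
By \eqref{oda2},
\[
p_*x=p_*(j\gamma)+c\,\bar\mu_6\sigma_{23},\qquad
\gamma\in\spn\{\phi_7,\chi\},\quad c\in\{0,1\},
\]
and $2\gamma=0$. Let $\tilde\mu\in\pi_{30}(V)$ be a coextension of
$\bar\mu_5\sigma_{22}$ into the skeleton $M^6\subset V$. In $V$, the element
$x-j\gamma-c\tilde\mu$ lies in $i_{V*}\pi^5_{30}$. This subgroup is killed by
$2$, by (1). Hence \cite[Corollary 3.7]{T} gives
\[
2x=2c\tilde\mu=c\,i_V\eta_5\bar\mu_6\sigma_{23}\quad\text{in }\pi_{30}(V).
\]
But $2x\in\ker p_*$, so its image is a multiple of $i_V\nu_5^2\bar\sigma_{11}$.
By (1) this forces $c=0$, and then $2x=0$ by Lemma~\ref{injV}.
\end{proof}

\subsection{The Chosen Generators and the Decomposition}

Choose
\[
z\in\{u,8\io_{14},4\rho_{14}\}_1,\qquad
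f\in\{u,\sigma_{14},\eta_{21}\sigma_{22}\}_1.
\]

\begin{prop}\label{G30}
There is an element $y$ such that $\ker h=\spn\{y,t'\}$ and
\[
\pi_{30}(G)=\spn\{z,f,x_1\eta_{29},x_2\eta_{29},y,t'\}\cong\Z/8\oplus(\Z/2)^5.
\]
\end{prop}

\begin{proof}
By \cite[Proposition 1.4]{T}, both $8z$ and $2f$ lie in
$u\circ\Sigma\pi^{13}_{29}=\spn\{u\sigma_{14}\mu_{21}\}=0$.
We claim that the $h$-images of $z$, $f$, $x_1\eta_{29}$, $x_2\eta_{29}$
generate
\[
\pi^{11}_{30}=\spn\{\bar\zeta_{11},\bar\sigma_{11},\xi'\eta_{29},
\lambda'\eta_{29}\}\cong\Z/8\oplus(\Z/2)^3.
\]
Apply the Jacobi identity to $\nu,8\io,2\sigma,8\io,2\sigma$. Together with
\eqref{stable}, it shows that $\br{\nu,8\io,4\rho}$ is an odd multiple of
$\bar\zeta$. Also
$\br{\nu,\sigma,\eta\sigma}\subset\br{\nu,\eta\sigma,\sigma}=\bar\sigma$.
No indeterminacy arises, since
$\nu\circ\pi^S_{16}=\zeta\circ\pi^S_8=\pi^S_4=\pi^S_{12}=0$.
Thus $\Theta(z)$ and $\Theta(f)$ generate $\pi^S_{19}$, and
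$4h(z)=4\bar\zeta_{11}$.

The subgroup $h(\pi_{29}(G))\cong\Z/8\oplus\Z/4$ has index $2$ in
$\pi^{11}_{29}$. It does not contain $\eta_{11}\bar\mu_{12}$, which has order
$2$ and is not divisible by $2$. So $h(x_1)$, $h(x_2)$ and
$\eta_{11}\bar\mu_{12}$ generate $\pi^{11}_{29}$. Compose with $\eta_{29}$ and
use $\eta_{11}\bar\mu_{12}\eta_{29}=4\bar\zeta_{11}$. We see that the span of
the four images contains $\xi'\eta_{29}$ and $\lambda'\eta_{29}$. These generate
the kernel of $\Sigma^\infty$ on $\pi^{11}_{30}$, and the claim follows.

The orders of the four elements divide $8,2,2,2$, so $h$ is a split
epimorphism. By Lemma~\ref{seq30}, its kernel is $(\Z/2)^2$ and contains $t'$.
\end{proof}

\section{The Homotopy Groups $\pi_{30}(\SO(n))$}

\subsection{The Cases $n=7,8$}

As in degree $29$, these follow from Proposition~\ref{G30}, from \eqref{S7} and
from the two splittings. Below, coefficients in
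$\pi_{30}(\Spin(7))=\pi_{30}(G)\oplus j_*\pi^7_{30}$ refer to the resulting
basis.

\subsection{The Case $n=9$}

\begin{lem}\label{C30}
The image $C_{30}$ of $i_*\colon\pi_{30}(\Spin(7))\to\pi_{30}(\Spin(9))$ is
\[
\spn\{z,[\io_7]\bar\rho',[\io_7]\nu_7\bar\kappa_{10},t',f,x_2\eta_{29},y,
[\io_7]\phi_7,[\io_7]\chi\}\cong(\Z/8)^3\oplus(\Z/2)^6.
\]
\end{lem}

\begin{proof}
Choose $\tau\in\{\sigma_{15}^2,4\io_{29},\eta_{29}\}_1$. Since
$4\sigma_{14}^2=P(\eta_{29})$, we have $H(\tau)=\eta_{29}^2$ by
\cite[Proposition 2.6]{T}. Thus $\tau$, $\omega_{15}$ and $\sigma_{15}\mu_{22}$
form a basis of $\pi^{15}_{31}\cong(\Z/2)^3$. For the last two,
\[
\Delta_S\omega_{15}=u\omega_{14}+j\sigma'\omega_{14},\qquad
\Delta_S(\sigma_{15}\mu_{22})=j\sigma'\sigma_{14}\mu_{21}.
\]
The map $\Delta_S$ is composition with $\hat a\colon S^{15}\to B\Spin(7)$.
Hence $\Delta_S\tau=c\circ\eta_{29}$ for some
\[
c\in\{\hat a,\sigma_{15}^2,4\io_{29}\}\subset\pi_{29}(\Spin(7)).
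\]
By \eqref{adjoint}, $\pm2r_*c\in\{u,\sigma_{14}^2,8\io_{28}\}$.
So $r_*c$ has odd $x_1$-coefficient, by Lemma~\ref{theta} and
Proposition~\ref{G29}. As $s\eta_{29}$ and $t\eta_{29}$ lie in $\ker h$, the
$x_1\eta_{29}$-coefficient of $\Delta_S\tau$ is $1$.

Its $j\sigma'\omega_{14}$-coefficient is $0$. Indeed,
$\rho_{14}\eta_{29}=\sigma_{14}\mu_{21}$ and
$\nu_7\bar\sigma_{10}\eta_{29}=\nu_7\eta_{10}\bar\sigma_{11}=0$.
With \eqref{oda1} and \eqref{oda3}, this gives
\[
\pi^7_{29}\circ\eta_{29}\subset
\spn\{\sigma'\sigma_{14}\mu_{21},4\nu_7\bar\kappa_{10}\}.
\]

The three boundaries have order $2$. Their coefficient matrix on
$x_1\eta_{29}$, $j\sigma'\omega_{14}$ and $j\sigma'\sigma_{14}\mu_{21}$ is
invertible over $\Z/2$. So they may replace these three elements in the basis,
and the other nine elements form a basis of the cokernel.
\end{proof}

\begin{prop}\label{R930}
There is a lift $v$ of $8\rho_{15}$ for which $\pi_{30}(\SO(9))$ has the
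decomposition stated in Theorem~\ref{main}.
\end{prop}

\begin{proof}
By \eqref{DS30}, the kernel of $\Delta_S$ on $\pi^{15}_{30}$ is
$\spn\{8\rho_{15}\}\cong\Z/4$. Apply (R5) to
$\delta\in\{a,8\io_{14},4\rho_{14}\}$. We obtain a lift $\ell$ of $8\io_{15}$
such that $v=\ell\rho_{15}$ satisfies $4v=\pm i_*\delta$. Here
\[
r_*\delta\in\{u,8\io_{14},4\rho_{14}\}
=z+u\circ\pi^{14}_{30}+\pi_{15}(G)\circ4\rho_{15}.
\]
The indeterminacy is generated by $u\omega_{14}$. This element is killed by $2$,
because $2\omega_{14}=\pm[\io_{14},\nu_{14}]$ and $G$ is a group.
So $\delta$ has odd $z$-coefficient. The same is true of $4v$ in the basis of
$C_{30}$, since the generators eliminated in Lemma~\ref{C30} have order $2$.
Hence $4v$ may replace $z$ in that basis, and the proposition follows.
\end{proof}

\subsection{The Case $n=10$}

\begin{prop}\label{R1030}
The group $\pi_{30}(\SO(10))$ has the decomposition stated in
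Theorem~\ref{main}.
\end{prop}

\begin{proof}
We use (R4), \eqref{oda1}, \eqref{oda3} and $e\eta_8^2\in\pi_{10}(G)=0$.
The four generators of $\pi^9_{31}$ have boundaries
\begin{align*}
\Delta(\sigma_9\rho_{16})&=[\io_7](\bar\nu_7+\ep_7)\rho_{15}=0,&
\Delta(\nu_9\bar\sigma_{12})&=t',\\
\Delta(\sigma_9\bar\ep_{16})&=[\io_7](\bar\nu_7+\ep_7)\kappa_{15}\eta_{29}=0,&
\Delta(\ep_9\kappa_{17})&=\Delta(\eta_9^2\bar\kappa_{11})
=4[\io_7]\nu_7\bar\kappa_{10}.
\end{align*}
So the image $D$ of $\pi_{30}(\SO(9))$ is
\[
\spn\{v,[\io_7]\bar\rho',[\io_7]\nu_7\bar\kappa_{10},f,x_2\eta_{29},y,
[\io_7]\phi_7,[\io_7]\chi\}\cong\Z/32\oplus\Z/8\oplus\Z/4\oplus(\Z/2)^5.
\]
By \eqref{D930} and Proposition~\ref{R929}, $\pi_{30}(\SO(10))/D\cong\Z/2$ is
generated by the lift $[\sigma_9^2]\sigma_{23}$ of $\sigma_9^3$.
Since $2\sigma_{10}^3=0$, it follows from (R4) that
\[
d:=\Delta(\sigma_{10}^3)=2[\sigma_9^2]\sigma_{23}\in D,\qquad 2d=0.
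\]

We show that $d\notin2D$, using the $J$-homomorphism. By \cite[(4.27)]{MMO},
$[\io_{10},\sigma_{10}^2]=2\psi_{10}$, so $J(d)=2\psi_{10}\sigma_{33}$.
On the other hand,
\[
J(2D)\subset2\Sigma\pi^9_{39}
=\spn\{2\sigma_{10}\bar\rho_{17},\,2\sigma_{10}\nu_{17}\bar\kappa_{20}\}.
\]
The elements $\psi_{10}\sigma_{33}$, $\sigma_{10}\bar\rho_{17}$ and
$\sigma_{10}\nu_{17}\bar\kappa_{20}$ generate independent summands of
$\pi^{10}_{40}$, and the first has order $4$ \cite{Od79}. Hence $d\notin2D$.

Thus $d$ may replace one of the five generators of order $2$ in the basis of
$D$. Taking $E$ to be the span of the other four, we obtain the decomposition.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\end{document}
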